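\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}

\title{\scshape On the discrepancy of quasicrystals in large balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Beck, every point set of density one in $\RR^d$ has discrepancy at least $c\,r^{(d-1)/2}$ in some balls of arbitrarily large radius $r$. It is unknown whether any set attains this order. We show that no set with pure point diffraction does. For Meyer sets we gain the factor $(\log r)^{(d-1)/(2d)}$, which in the plane is Hardy's factor from the Gauss circle problem. For sets of positive entropy we gain the factor $\sqrt{\log r}$. The question for arbitrary sets remains open.
\end{abstract}

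\section{Introduction and statement of the results}\label{sec1}

Let $d\ge 2$ and $\alpha:=(d-1)/2$. We write $B(x,r)$ for the closed ball in $\RR^d$ with centre $x$ and radius $r$, and $\omega$ for the volume of $B(0,1)$. For a locally finite set $P\subset\RR^d$ put
$$ D(x,r):=\#(P\cap B(x,r))-\omega r^d,\qquad \Delta(r):=\sup_{x\in\RR^d}|D(x,r)| .$$
We call $P$ \emph{uniformly distributed} if $\Delta(r)=o(r^d)$. Densities other than one are reduced to this case by a dilation.

In 1964 Erd\H{o}s \cite{Erdos} asked how fast $\Delta(r)$ has to grow in the plane. After earlier work of Schmidt \cite{Schmidt}, Beck \cite{Beck} proved that
$$ c(P):=\limsup_{r\to\infty}\frac{\Delta(r)}{r^{\alpha}} $$
is positive for every $P$. He also showed, by a random construction, that for each given $r\ge2$ there is a set with $\Delta(r)=O(r^\alpha\sqrt{\log r})$ (see \cite{BeckChen}). This leaves the question whether the lower bound is attained: \emph{is there a set $P$ with $c(P)<\infty$?}

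The integer lattice is not such a set. For $P=\ZZ^2$ Hardy \cite{Hardy} proved $D(0,r)=\Omega(r^{1/2}(\log r)^{1/4})$, and further powers of $\log\log r$ were gained later (see Soundararajan \cite{Sound}). The next natural candidates are quasicrystals. The general lower bounds for them that we know of do not go beyond the order $r^\alpha$. See Koivusalo and Lagac\'e \cite{KL} for the averaged discrepancy of cut-and-project sets, and Edwin and Lin \cite{EL} for planar Fourier quasicrystals and balls with a fixed centre. We shall rule out these candidates.

We recall the notion of diffraction (see \cite{Hof}). Put $e(u):=e^{2\pi iu}$ and $\hat f(k):=\int f(x)e(-k\cdot x)\,dx$. Let $P$ be uniformly distributed. The measures
$$ \gamma_R:=\frac1{\omega R^d}\sum_{p,q\in P\cap B(0,R)}\delta_{q-p}\qquad(R\ge1) $$
give uniformly bounded mass to all unit balls. So along some sequence $R\to\infty$ they converge, vaguely and as tempered distributions, to an even, positive definite measure $\gamma$. The positive measure $\sigma:=\hat\gamma$ is a \emph{diffraction measure} of $P$. If it is purely atomic, then $P$ is said to have \emph{pure point diffraction}. This is the case, for example, for regular model sets and for Fourier quasicrystals.

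\begin{theorem}\label{theo1}
There is a constant $\kappa_d>0$ such that for every uniformly distributed $P$, every diffraction measure $\sigma$ of $P$ and every $\lambda\ge1$
$$ c(P)\ \ge\ \kappa_d\,\lambda^{-(d+1)/2}\sum_{\lambda\le|k|\le2\lambda}\sigma(\{k\}) .$$
If $P$ has pure point diffraction, then $c(P)=\infty$.
\end{theorem}

A \emph{Meyer set} is a relatively dense set $\Lambda$ for which $\Lambda-\Lambda$ is uniformly discrete. Lattices, model sets and the vertex set of a Penrose tiling are examples. In the next result the diffraction need not be pure point. For model sets the exponent depends neither on the window nor on the dimension of the internal space.

\begin{theorem}\label{theo2}
Let $P$ be a uniformly distributed subset of a Meyer set. Then
$$ \limsup_{r\to\infty}\frac{\Delta(r)}{r^{\alpha}(\log r)^{(d-1)/(2d)}}>0 .$$
\end{theorem}

In both theorems the balls can be centred at points of $P$. So for $P=\ZZ^2$ Theorem \ref{theo2} is Hardy's estimate, without the information on the sign.

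We complement these results by one on disordered sets. We say that $P$ has \emph{positive entropy} if there is a $\delta\in(0,1]$ with the following two properties. Distinct points of $P$ have distance larger than $\delta$. For arbitrarily large $R$ there are at least $\exp(\delta R^d)$ translates of $P$ which are pairwise \emph{$R$-separated}. This means that, of any two of them, one has at least $\delta R^d$ points in $B(0,R)$ whose distance from the other exceeds $\delta$.

\begin{theorem}\label{theo3}
Let $P$ be uniformly distributed and of positive entropy. Then there is a $c_P>0$ such that for all large $T$
$$ \sup_{T/2\le r\le4T}\Delta(r)\ \ge\ c_P\,T^{\alpha}\sqrt{\log T} .$$
\end{theorem}

This is the order of Beck's upper bound.

These results fall short of a full answer to the question above. They show that a set with $c(P)<\infty$ cannot have positive entropy, and that its atoms can carry only a share $O(\lambda^{-\alpha})$ of the diffraction in $B(0,\lambda)$. We do not know how to exclude such sets.

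Section \ref{sec2} contains the lemmas, and the theorems are deduced in Section \ref{sec3}. For Theorems \ref{theo1} and \ref{theo2} we average the discrepancy over centres in $P$, which makes its spectrum non-negative. We then use the box principle, as Hardy did, together with Soundararajan's observation \cite{Sound} that for a non-negative spectrum only selected frequencies have to be aligned. Theorem \ref{theo3} rests on Sudakov's minoration.

\section{Auxiliary results}\label{sec2}

Throughout, $P$ is uniformly distributed. In particular the number of its points in a unit ball is bounded, and
\begin{equation}\label{trivial}
\Delta(r)\le C_P(1+r)^d\qquad\text{for all }r>0 .
\end{equation}
Constants $C$ depend only on $d$ and on the cut-off functions in use. Any further dependence is shown by a subscript.

For a Schwartz function $\varphi$ put $S_\varphi(x):=\sum_{q\in P}\varphi(q-x)$.

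\begin{lemma}\label{lem1}
Along the sequence of radii which defines $\gamma$ we have
\begin{equation}\label{pinned}
\int\hat\varphi\,d\sigma=\int\varphi\,d\gamma=\lim_{R}\frac1{\omega R^d}\sum_{p\in P\cap B(0,R)}S_\varphi(p) .
\end{equation}
If $\varphi(x)=\Phi(|x|)$ is radial, then
\begin{equation}\label{parts}
S_\varphi(x)=\int\varphi(y)\,dy-\int_0^\infty\Phi'(r)D(x,r)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
The first equality in \eqref{pinned} holds because $\gamma$ is even. The sum in \eqref{pinned} differs from $\omega R^d\int\varphi\,d\gamma_R$ by the terms with $q\notin B(0,R)$. These contribute at most
$$C_{P,\varphi}\sum_{p\in P\cap B(0,R)}(1+R-|p|)^{-2}=O(R^{d-1}).$$
For \eqref{parts} write $\Phi(|y|)=-\int_{|y|}^\infty\Phi'(r)\,dr$. Sum this over $y\in P-x$, integrate it over $y\in\RR^d$, and subtract.
\end{proof}

\begin{lemma}\label{lem2}
We have $\sigma(B(0,\lambda))\sim a\,\omega\lambda^d$ as $\lambda\to\infty$, where $a:=\gamma(\{0\})\ge1$.
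\end{lemma}

\begin{proof}
Since $\{0\}$ is compact, $a\ge\lim\gamma_R(\{0\})=1$. For radial $g\in C_c^\infty(\RR^d)$, \eqref{pinned} and dominated convergence give
$$ \lambda^{-d}\int g(k/\lambda)\,d\sigma(k)=\int\hat g(\lambda x)\,d\gamma(x)\longrightarrow a\int g(k)\,dk .$$
Now approximate the indicator function of $B(0,1)$ from above and from below.
\end{proof}

The next lemma shows that the discrepancy at radii near $t$ controls the solution at time $t$ of the wave equation started from $P$.

\begin{lemma}\label{lem3}
Let $\psi\in C_c^\infty(0,\infty)$, $\lambda\ge1$ and $t\ge1$. Define $\varphi$ by
\begin{equation}\label{phi}
\hat\varphi(k)=\lambda^{-(d+1)/2}\,\psi(|k|/\lambda)\,e(t|k|) .
\end{equation}
Then for every $x\in\RR^d$
$$ |S_\varphi(x)|\le C\sup_{t/2\le r\le2t}\frac{|D(x,r)|}{r^\alpha}+\frac{C_P}{t} .$$
\end{lemma}

\begin{proof}
The function $\varphi(x)=\Phi(|x|)$ is a radial Schwartz function with integral zero. Let
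$$m(u):=\int_{S^{d-1}}e(u\theta_1)\,d\theta=2\pi u^{1-d/2}J_{d/2-1}(2\pi u).$$
Fourier inversion in polar coordinates gives
\begin{equation}\label{deriv}
\Phi'(r)=\lambda^{(d+1)/2}\int_0^\infty\psi(v)\,v^d\,e(\lambda tv)\,m'(\lambda rv)\,dv .
\end{equation}

First let $r\le t/2$. We insert $m'(u)=2\pi i\int\theta_1e(u\theta_1)\,d\theta$. The phase then is $\lambda(t+r\theta_1)v$, where $t+r\theta_1\ge t/2$. Integrating by parts $d+2$ times in $v$ we get
\begin{equation}\label{small}
|\Phi'(r)|\le C\lambda^{(d+1)/2}(\lambda t)^{-d-2}\le C\,t^{-d-2}.
\end{equation}

For $r\ge t/2$ we use the representation
$$ u^\alpha m'(u)=-4\pi^2u^{1/2}J_{d/2}(2\pi u)=a_+(u)e(u)+a_-(u)e(-u)\qquad(u>0), $$
in which $u^ja_\pm^{(j)}(u)$ is bounded for every $j\ge0$. For $u\ge1$ this is Hankel's expansion of the Bessel function. For $u\le2$ one can take $a_-=0$, since $m'$ is smooth. A partition of unity joins the two. Now \eqref{deriv} becomes
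$$ \Phi'(r)=\lambda r^{-\alpha}\sum_\pm\int_0^\infty\psi(v)\,v^{(d+1)/2}a_\pm(\lambda rv)\,e(\lambda(t\pm r)v)\,dv .$$
On the support of $\psi$, every derivative of $v\mapsto a_\pm(\lambda rv)$ is bounded uniformly in $\lambda r$. Integration by parts therefore yields
\begin{equation}\label{large}
|\Phi'(r)|\le C\lambda\,r^{-\alpha}(1+\lambda|t-r|)^{-d-2} .
\end{equation}

We insert these bounds into \eqref{parts}. By \eqref{trivial}, \eqref{small} and \eqref{large}, the ranges $r\le t/2$ and $r\ge2t$ contribute at most $C_P/t$. In the remaining range we use \eqref{large} and $\int\lambda(1+\lambda|t-r|)^{-d-2}\,dr\le C$.
\end{proof}

The following lemma is a form of the argument in \cite{Sound}.

\begin{lemma}\label{lem4}
Let $\nu$ be a finite positive measure on $\RR$ and $G(t):=\int e(ts)\,d\nu(s)$. Let $S$ be a set of at most $M$ points with $\nu(S)>0$, and let $L\ge4G(0)/\nu(S)$ be an integer. Then for every $X>0$ there is a $t\in[X,L6^MX]$ with $|G(t)|\ge\nu(S)/2$.
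\end{lemma}

\begin{proof}
Among the $L6^M$ numbers $jX$ with $0\le j<L6^M$ there are $L$ numbers $t_1,\dots,t_L$ for which the vectors $(t_is \bmod 1)_{s\in S}$ lie in one cube of side $1/6$. For $s\in S$ the numbers $e(t_is)$ then lie on an arc of length $\pi/3$, so their sum has modulus at least $L\cos(\pi/6)$. As $\nu$ is positive,
$$ \sum_{i\ne j}G(t_i-t_j)=\int\Big|\sum_ie(t_is)\Big|^2d\nu(s)-L\,G(0)\ge\frac34L^2\nu(S)-L\,G(0)\ge\frac12L^2\nu(S) .$$
So one of the terms on the left has modulus at least $\nu(S)/2$. Finally note that $|G(-t)|=|G(t)|$.
\end{proof}

\begin{lemma}\label{lem5}
There is a constant $\kappa>0$, depending only on $d$, with the following property. Let $\lambda\ge1$, and let $E$ be a set of $M$ points in $\{\lambda\le|k|\le2\lambda\}$ with $\sigma(E)>0$. Put $L:=\lceil4\sigma(B(0,4\lambda))/\sigma(E)\rceil$. Then for every $X\ge1$ there are $p\in P$ and $r\in[X/2,\,2L6^MX]$ with
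$$ \frac{|D(p,r)|}{r^\alpha}\ge\kappa\,\lambda^{-(d+1)/2}\sigma(E)-\frac{C_P}{X} .$$
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(1/2,4)$ with $0\le\psi\le1$ and $\psi=1$ on $[1,2]$. Let $\nu$ be the image of the measure $\lambda^{-(d+1)/2}\psi(|k|/\lambda)\,d\sigma(k)$ under $k\mapsto|k|$, and let $S:=\{|k|:k\in E\}$. Lemma \ref{lem4} gives a $t\in[X,L6^MX]$ with
$$|G(t)|\ge\tfrac12\lambda^{-(d+1)/2}\sigma(E).$$
With $\varphi$ as in \eqref{phi} we have $G(t)=\int\hat\varphi\,d\sigma$. Hence $|G(t)|\le\sup_{p\in P}|S_\varphi(p)|$ by \eqref{pinned}, and the assertion follows from Lemma \ref{lem3}.
\end{proof}

The last two lemmas are needed only for Theorem \ref{theo3}.

\begin{lemma}\label{lem6}
Let $P$ have positive entropy, with parameter $\delta$. There are $h\in C_c^\infty(\RR^d)$ and $\psi\in C_c^\infty(0,\infty)$ such that the following holds. Let $\hat\varphi_0(k)=\psi(|k|)$, and for a translate $Q$ of $P$ put
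$$U_Q(x):=\sum_{q\in Q}(h*\varphi_0)(x-q).$$
If $R\ge1$ and $Q,Q'$ are $R$-separated, then
$$ \|U_Q-U_{Q'}\|_{L^2(B(0,R+1))}\ge\tfrac12\sqrt{\delta R^d} .$$
\end{lemma}

\begin{proof}
Take $h$ supported in $B(0,\delta/4)$, with $\int h=0$ and $\|h\|_2=1$. Let $p\in B(0,R)$ be a point of one of the two sets whose distance from the other exceeds $\delta$. On $B(p,\delta/4)$ the function
$$\sum_{q\in Q}h(x-q)-\sum_{q\in Q'}h(x-q)$$
equals $\pm h(x-p)$. These balls are disjoint, so this function has norm at least $\sqrt{\delta R^d}$ in $L^2(B(0,R+1))$. It therefore suffices to make
\begin{equation}\label{approx}
\sup_x\sum_{q\in P}|(h-h*\varphi_0)(x-q)|
\end{equation}
small enough in terms of $\delta$ and $d$.

Let $\theta\in C_c^\infty(\RR)$ be equal to $1$ near $0$, and put $\psi(s):=\theta(\varepsilon s)-\theta(s/\varepsilon)$. Then $\varphi_0=f_\varepsilon-f_{1/\varepsilon}$, where $\hat f_\varepsilon(k)=\theta(\varepsilon|k|)$. As $\varepsilon\to0$, we have $h*f_\varepsilon\to h$ in the Schwartz space. Since $\int h=0$, we also have
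$$|h*f_{1/\varepsilon}(x)|\le C_h\,\varepsilon^{d+1}(1+\varepsilon|x|)^{-d-1}.$$
So \eqref{approx} tends to $0$ with $\varepsilon$.
\end{proof}

Fix a real, non-zero $\psi_1\in C_c^\infty(0,\infty)$, and for $t\in\RR$ define $w_t$ by
$$\hat w_t(k)=\psi_1(|k|)\,e(t|k|).$$
These are even Schwartz functions with $\overline{w_t}=w_{-t}$. Put $b:=\|w_0\|_2^{-2}$. Let $W$ be a complex Gaussian white noise on $\RR^d$, normalised by $\EE|\int f\,dW|^2=b\|f\|_2^2$ and $\EE(\int f\,dW)^2=0$.

\begin{lemma}\label{lem7}
Let $T\ge2$, $R\ge1$ and $B:=B(0,R)$. Let $\mathcal U$ be a finite family of continuous functions $U$ which satisfy
$$ |U|\le A,\qquad |w_t*U|\le K,\qquad w_{-t}*w_t*U=U\qquad\text{for }T\le t\le2T .$$
Then
$$ \EE\max_{U\in\mathcal U}\Big|\int_B\overline U\,dW\Big|\le CR^d\Big(\frac K{\sqrt{\log T}}+\frac A{T^{1/8}}\Big)+C_T(A+K)R^{d-1} .$$
\end{lemma}

\begin{proof}
The idea is that a Gaussian wave can be reconstructed from its high peaks.

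The field $g_t(x):=\int w_t(x-y)\,dW(y)$ is stationary in $(x,t)$, and its values are standard complex Gaussians. Its covariance is
$$ \varrho(x,t):=\EE\,g_{s+t}(y+x)\overline{g_s(y)}=b\int\psi_1(|k|)^2\,e(k\cdot x+t|k|)\,dk .$$
We have $|\varrho(x,t)|\le C(1+|t|)^{-1/2}$. For $|x|\ge|t|/2$ this follows in polar coordinates from $|m(u)|\le C(1+u)^{-\alpha}$. For $|x|<|t|/2$ it follows by integration by parts, as in \eqref{small}. By Plancherel's theorem $\int|\varrho(x,t)|^2dx$ does not depend on $t$. Hence
\begin{equation}\label{cube}
\int|\varrho(x,t)|^3\,dx\le C(1+|t|)^{-1/2} .
\end{equation}

Let $Z$ be a standard complex Gaussian and $\tau:=\frac12\sqrt{\log T}$. Put
$$ \beta:=\EE|Z|^2\mathbf 1_{|Z|>\tau}=(1+\tau^2)e^{-\tau^2},\qquad F(z):=\frac z\beta\,\mathbf 1_{|z|>\tau},\qquad H(z):=F(z)-z .$$
Then
\begin{equation}\label{FH}
\EE|F(Z)|\le1/\tau,\qquad\EE|H(Z)|^2=1/\beta-1\le T^{1/4} .
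\end{equation}
The variable $H(Z)$ is orthogonal to $1$, $Z$ and $\overline Z$, so its Hermite expansion has no terms of degree below two. Moreover $H(\zeta z)=\zeta H(z)$ for $|\zeta|=1$. After a rotation which makes the correlation real and non-negative, Mehler's formula therefore gives
\begin{equation}\label{mehler}
\big|\EE\,H(g_{s+t}(y+x))\overline{H(g_s(y))}\big|\le T^{1/4}|\varrho(x,t)|^2 .
\end{equation}

Consider the stationary field
$$Y:=\frac1T\int_T^{2T}w_{-t}*H(g_t)\,dt .$$
We have $\int w_{-t}(y+x)\overline{w_{-s}(y)}\,dy=b^{-1}\overline{\varrho(x,t-s)}$. So \eqref{mehler} and \eqref{cube} yield
\begin{equation}\label{Y}
\EE|Y(0)|^2\le\frac{T^{1/4}}{b\,T^2}\int_T^{2T}\!\!\int_T^{2T}\!\!\int|\varrho(x,t-s)|^3\,dx\,ds\,dt\le C\,T^{-1/4} .
\end{equation}

Now let $U\in\mathcal U$, $t\in[T,2T]$ and $U_t:=w_t*U$. Define the boundary terms
\begin{align*}
\eta_t(x)&:=\int_Bw_t(x-y)\,dW(y)-\mathbf 1_B(x)\,g_t(x),\\
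\eta_t'&:=w_{-t}*(\mathbf 1_BH(g_t))-\mathbf 1_B\cdot(w_{-t}*H(g_t)) .
\end{align*}
They do not depend on $U$. At a point $x$ they involve only the values $w_{\pm t}(y)$ with $|y|\ge\operatorname{dist}(x,\partial B)$. Thus $\EE|\eta_t(x)|$ and $\EE|\eta_t'(x)|$ are at most $C_T(1+\operatorname{dist}(x,\partial B))^{-d-1}$, and
\begin{equation}\label{boundary}
\EE\|\eta_t\|_1+\EE\|\eta_t'\|_1\le C_TR^{d-1} .
\end{equation}
Using first $U=w_{-t}*U_t$, and then $g_t=F(g_t)-H(g_t)$ and $U_t=w_t*U$, we obtain
\begin{align*}
\int_B\overline U\,dW&=\int_B\overline{U_t}\,g_t+\int\overline{U_t}\,\eta_t\\
&=\int_B\overline{U_t}\,F(g_t)-\int_B\overline U\cdot(w_{-t}*H(g_t))-\int\overline U\,\eta_t'+\int\overline{U_t}\,\eta_t .
\end{align*}
Averaging over $t\in[T,2T]$ gives, almost surely,
$$ \Big|\int_B\overline U\,dW\Big|\le A\int_B|Y|+\frac1T\int_T^{2T}\Big(K\int_B|F(g_t)|+A\|\eta_t'\|_1+K\|\eta_t\|_1\Big)dt .$$
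The right-hand side does not depend on $U$. By \eqref{FH}, \eqref{Y} and \eqref{boundary} its expectation satisfies the asserted bound.
\end{proof}

\section{Proofs of the Theorems}\label{sec3}

\begin{proof}[Proof of Theorem \ref{theo1}]
Let $E$ be any finite, non-empty set of atoms of $\sigma$ in $\{\lambda\le|k|\le2\lambda\}$. Letting $X\to\infty$ in Lemma \ref{lem5} we get
$$c(P)\ge\kappa\,\lambda^{-(d+1)/2}\sigma(E).$$
The supremum over $E$ gives the first assertion, with $\kappa_d=\kappa$.

If $\sigma$ is purely atomic, then by Lemma \ref{lem2} the atoms in this shell have total mass at least $(1+o(1))(2^d-1)\,\omega\lambda^d$. So $c(P)\ge\kappa\omega\lambda^\alpha$ for all large $\lambda$, that is, $c(P)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
By a theorem of Meyer (see \cite{Meyer,Moody}), for every Meyer set $\Lambda$ and every $\varepsilon>0$ the set
$$\{k\in\RR^d:\ |e(k\cdot x)-1|\le\varepsilon\ \text{ for all }x\in\Lambda-\Lambda\}$$
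is relatively dense. Taking $\varepsilon=1$, we see that
$$ P^*:=\{k\in\RR^d:\ \cos(2\pi k\cdot x)\ge\tfrac12\ \text{ for all }x\in P-P\} $$
is relatively dense.

We claim that $\sigma(\{k\})\ge1/2$ for all $k\in P^*$. (That Meyer sets have a relatively dense set of Bragg peaks is due to Strungaru \cite{Strungaru}.) Let $f_N(x):=N^{-d}\exp(-\pi|x|^2/N^2)$. From \eqref{parts}, \eqref{trivial} and $\Delta(r)=o(r^d)$ we see that $S_{f_N}\to1$ uniformly as $N\to\infty$. Hence $\int f_N\,d\gamma\to1$ by \eqref{pinned}. The measure $\gamma$ is even, positive and carried by the closure of $P-P$. So for $k\in P^*$
$$ \int\exp(-\pi N^2|\xi-k|^2)\,d\sigma(\xi)=\int f_N(x)\cos(2\pi k\cdot x)\,d\gamma(x)\ge\frac12\int f_N\,d\gamma .$$
The claim follows as $N\to\infty$.

Since $P^*$ is relatively dense, there is a $c_1>0$ such that for all large $\lambda$ the shell $\{\lambda\le|k|\le2\lambda\}$ contains a set $E\subset P^*$ of exactly $M=\lceil c_1\lambda^d\rceil$ points. Then $\sigma(E)\ge c_1\lambda^d/2$. By Lemma \ref{lem2}, the number $L$ in Lemma \ref{lem5} is bounded independently of $\lambda$. We apply that lemma with $X=\lambda$. For large $\lambda$ it gives $p\in P$ and $r\ge\lambda/2$ with
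$$ \log r\le\log(2L6^M\lambda)\le C_P\lambda^d\qquad\text{and}\qquad\frac{|D(p,r)|}{r^\alpha}\ge\frac{\kappa c_1}4\,\lambda^\alpha .$$
Hence $|D(p,r)|\ge c_2\,r^\alpha(\log r)^{\alpha/d}$, with $c_2>0$ independent of $\lambda$. As $r\to\infty$ with $\lambda$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
Take $h$, $\psi$ and $U_Q$ from Lemma \ref{lem6}, and choose $\psi_1$ equal to $1$ on the support of $\psi$. Let $T\ge2$ and
$$K_T:=\sup_{T/2\le r\le4T}r^{-\alpha}\Delta(r).$$
For every translate $Q$ of $P$ we have $|U_Q|\le C_P$ and $w_{-t}*w_t*U_Q=U_Q$. The function $w_t*U_Q$ is a translate of $h*S_\varphi$, where $\varphi$ is given by \eqref{phi} with $\lambda=1$. So by Lemma \ref{lem3}
$$ |w_t*U_Q|\le C_P(K_T+1)\qquad\text{for }T\le t\le2T .$$

Let $\mathcal U$ consist of the functions $U_Q$ for $\lceil\exp(\delta R^d)\rceil$ pairwise $R$-separated translates $Q$. Sudakov's minoration \cite[Theorem 3.18]{LT} states that centred, jointly Gaussian real variables $X_1,\dots,X_n$ with $\EE(X_i-X_j)^2\ge\varepsilon^2$ for $i\ne j$ satisfy $\EE\max_iX_i\ge c\,\varepsilon\sqrt{\log n}$, where $c>0$ is absolute. By Lemma \ref{lem6} we can apply it to the variables $\operatorname{Re}\int_{B(0,R+1)}\overline U\,dW$ with $\varepsilon^2=b\delta R^d/8$. Comparing the result with Lemma \ref{lem7}, we obtain
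$$ c_3R^d\le C_PR^d\Big(\frac{K_T+1}{\sqrt{\log T}}+\frac1{T^{1/8}}\Big)+C_{P,T}\,R^{d-1} ,$$
where $c_3>0$ depends only on $P$. We divide by $R^d$ and let $R\to\infty$ with $T$ fixed. For all large $T$ this gives $K_T\ge c_4\sqrt{\log T}$, with $c_4>0$ independent of $T$, which is the assertion.
\end{proof}

\end{document}
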